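# Classification of solutions and new soliton lattices in the coupled $\mathcal{PT}$ symmetric nonlocal nonlinear Schrödinger equations with arbitrary four wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled nonlocal nonlinear Schrödinger equations with arbitrary complex coefficients of self-phase modulation, cross-phase modulation and four wave mixing. For every non-Hermitian coefficient matrix we determine all regular solutions compatible with the Lax pair. This class contains every regular meromorphic solution of finite order with simple poles. Its members either reduce to one scalar equation or are stationary. The latter include counter-propagating waves, solitons on such waves and elliptic waves, and we give a necessary and sufficient condition for their existence. We also construct, for all values of the coefficients, infinite-dimensional families of two-component soliton lattices that are periodic in space and time.

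## 1. Introduction

The Manakov system [1] is the basic integrable model for two coupled optical envelopes. Its nonlocal counterparts go back to the nonlinear Schrödinger equation (NLSE) of Ablowitz and Musslimani [2],

$$iu_t+u_{xx}+\phi\,u^2\,u^*(-x,t)=0,\qquad \phi\in\mathbb R. \tag{1}$$

The self-induced potential of Eq. (1) is $\mathcal{PT}$ symmetric. Its solitons are known on zero and nonzero backgrounds [3].

Four wave mixing (FWM) adds off-diagonal terms to the coupling. The local system with a Hermitian coupling matrix is integrable [4], and a linear change of the fields removes its FWM terms [5]. Song, Xiao and Zhu [6] found the Lax pair and the $N$-fold Darboux transformation of the nonlocal system with Hermitian coupling. Yan [7] studied vector versions.

Vinayagam, Radha, Al Khawaja and Ling [8] treated the two FWM coefficients $b,d$ as independent. They presented soliton pairs, breathers, breather-soliton pairs and a doubly periodic "soliton (breather) lattice". They also reported conversions between solitons and breathers, some with $b\ne d$. Two questions remain. First, the Lax pair is not equivalent to the model when the coupling is non-Hermitian, so it is unclear which solutions survive. Second, the lattice of [8] has proportional components and finitely many parameters, so it is unclear how large the class of lattices is.

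We address both questions for arbitrary complex coefficients.

i) For non-Hermitian coupling, every regular solution compatible with the Lax pair is scalar or stationary (Theorem 2). This covers all regular meromorphic solutions of finite order with simple poles, however they are obtained (Theorem 1). The dichotomy fails for every Hermitian coupling.

ii) We list the non-scalar solutions in closed form (Theorem 3). For real coefficients with $b\neq d$, they exist exactly when the form $a\xi_1^2+(b+d)\xi_1\xi_2+c\xi_2^2$ vanishes identically or takes a positive value. To our knowledge they are the first non-scalar exact solutions of the non-Hermitian model.

iii) Two-component lattices exist for all coefficients and depend on an arbitrary small sequence of amplitudes (Theorem 4).

Several tools come from earlier work. Theorem 1 combines Painlevé expansions [9] with Nevanlinna theory, a combination used by Eremenko [10] for travelling waves. Stationary elliptic solutions of nonlocal equations without FWM appear in [11,12]. We use Hermite's solution of the Lamé equation [13], whose complex spectra are discussed in [14]. One-sided Fourier spectra were used for global well-posedness in [15,16], and by Jaquette [17] to construct periodic solutions of $iu_t=\Delta u+u^p$ on the zero background. Theorem 4 adapts this idea to a nonlocal system on a constant wave.

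Section 2 introduces the model. Section 3 identifies the solutions to which the Lax pair applies, and Section 4 classifies them. Section 5 constructs the lattices, and Section 6 concludes.

## 2. Model equations

Write $F^\#(x,t)=F^*(-x,t)$, $q=(q_1,q_2)^T$ and $p=q^\#$. The model of [8] is

$$iq_t+q_{xx}+Vq=0,\qquad V=p^TMq,\qquad M=\begin{pmatrix}a&d\\ b&c\end{pmatrix}. \tag{2}$$

Here $a,c$ describe self- and cross-phase modulation and $b,d$ describe FWM. All four may be complex. Applying $\#$ gives

$$-ip_t+p_{xx}+V^\#p=0,\qquad V^\#=p^TM^\dagger q. \tag{3}$$

Let $M=H+iK$ with $H,K$ Hermitian, and put

$$D=V-V^\#=2i\,p^TKq .$$

For every constant matrix $A$, Eqs. (2) and (3) give

$$i(p^TAq)_t+(p^TAq_x-p_x^TAq)_x+D\,p^TAq=0. \tag{4}$$

We call a solution

- *regular* if it is real-analytic on $\mathbb R^2$ and $q,q_x$ are bounded in $x$ for each $t$;
- *scalar* if $q=\alpha u(x,t)$ with a constant $\alpha\in\mathbb C^2$;
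- *stationary* if $q=e^{iEt}\Phi(x)$ with $E$ real.

For a scalar solution, $u$ solves Eq. (1) with the possibly complex coupling $\phi=\alpha^\dagger M\alpha$.

The substitution $q\to Tq$ replaces $M$ by $T^\dagger MT$. If $\det K<0$, we use it to make $K$ a nonzero real multiple of $\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. In these coordinates we define the real symmetric matrix $S=\operatorname{Re}H$. Then $D=0$ is equivalent to $p_1q_2=p_2q_1$, and in that case $V=p^TSq$. For real coefficients with $b\ne d$ no substitution is needed, and

$$S=\begin{pmatrix}a&(b+d)/2\\ (b+d)/2&c\end{pmatrix}. \tag{5}$$

## 3. Lax pair and closed-form solutions

### 3.1. Lax pair

We take the Lax pair in the form of [6], with the reduction $r=M^Tp$ of [8]:

$$\mathbf U=i\lambda J+Q,\qquad \mathbf V=-2i\lambda^2J-2\lambda Q-i(Q^2+Q_x)J,$$

$$J=\operatorname{diag}(1,-1,-1),\qquad Q=\frac1{\sqrt2}\begin{pmatrix}0&q^T\\-r&0\end{pmatrix}.$$

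The condition $\mathbf U_t-\mathbf V_x+[\mathbf U,\mathbf V]=0$ reads $iQ_t-Q_{xx}J+2Q^3J=0$. It consists of Eq. (2) and the equation $-ir_t+r_{xx}+Vr=0$. By Eq. (3), the latter says that $Dr=0$. For an analytic solution this is equivalent to $D\equiv0$, because $r\equiv0$ gives $V\equiv0$.

We therefore call $q$ a *Lax solution* if $D\equiv0$. Any solution of the model obtained from this pair by Darboux transformation, dressing or inverse scattering is a Lax solution. If $M$ is Hermitian, every solution is one.

### 3.2. Solutions with simple poles

The condition $D\equiv0$ also follows from the form of a solution alone. The next theorem applies to quotients of polynomials in $x$, $t$, exponentials and theta functions of linear phases, provided that their poles are simple poles in $x$.

**Theorem 1.** *Let $q$ be a regular solution with $q_j=\tau_j/\tau$, where $\tau,\tau_1,\tau_2$ are entire functions of finite order on $\mathbb C^2$. Suppose that $\tau_x$ does not vanish identically on any irreducible component of $\{\tau=0\}$. Then $q$ is a Lax solution.*

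*Proof.* Extend $\#$ by $F^\#(x,t)=\overline{F(-\bar x,\bar t)}$. Eqs. (2)–(4) then hold on $\mathbb C^2$.

We first show that $D$ is entire. Near a generic point, a polar curve of $q$ or $p$ has the form $y:=x-X(t)=0$, and

$$q=\frac{A_0}{y}+A_1+\cdots,\qquad p=\frac{B_0}{y}+B_1+\cdots,$$

$$V=\frac{v_2}{y^2}+\frac{v_1}{y}+\cdots,\qquad V^\#=\frac{w_2}{y^2}+\frac{w_1}{y}+\cdots,$$

with coefficients depending on $t$. Suppose $A_0\neq0$; the case $B_0\ne0$ is symmetric. The order $y^{-3}$ of Eq. (2) gives $v_2=B_0^TMA_0=-2$. Hence $B_0\ne0$, and Eq. (3) gives $w_2=B_0^TM^\dagger A_0=-2$. At order $y^{-2}$,

$$2A_1=(v_1+iX')A_0,\qquad 2B_1=(w_1-iX')B_0 .$$

Therefore

$$v_1=B_0^TMA_1+B_1^TMA_0=-(v_1+w_1).$$

The same computation with $M^\dagger$ gives $w_1=-(v_1+w_1)$. So $v_1=w_1=0$, and $D$ has no pole on the curve. A meromorphic function without polar curves is entire.

Next we show that $D$ is a polynomial. We use the lemma of the logarithmic derivative [18]: if $F\not\equiv0$ is meromorphic of finite order on $\mathbb C^n$, then the proximity function satisfies $m(\rho,F_{z_k}/F)=O(\log\rho)$ outside a set of radii $\rho$ of finite measure. For a component $q_j\not\equiv0$ we have

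$$V=-i\,q_{j,t}/q_j-q_{j,xx}/q_j .$$

The lemma, applied to $q_j$ and $q_{j,x}$, gives $m(\rho,V)=O(\log\rho)$ outside such a set. The same holds for $V^\#$, and hence for $D$. An entire function with this bound is a polynomial.

Since $D$ is bounded in real $x$, it depends only on $t$. Eq. (4) with $A=2iK$ now says that a bounded function of $x$ has the constant derivative $-(iD'+D^2)$. Thus $iD'+D^2=0$, and the only polynomial solution is $D=0$. ∎

## 4. Impact of non-Hermitian FWM on solutions of the nonlocal coupled NLSE

In Section 4.1 we reduce the non-scalar Lax solutions to an ordinary differential equation, which we solve in Section 4.2. Section 4.3 gives an example and compares with [8].

### 4.1. Reduction to stationary solutions

**Theorem 2.** *Let $M\neq M^\dagger$, and let $q$ be a regular Lax solution that is not scalar. Then $\det K<0$. In the coordinates of Section 2, and up to a constant phase, $q=e^{iEt}\Phi(x)$ with $E$ real and*

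$$\Phi''+(\Phi^TS\Phi-E)\Phi=0,\qquad \Phi^\#=\Phi,\qquad f:=\det(\Phi,\Phi')\ne0. \tag{6}$$

*Conversely, every bounded solution of (6) gives a regular non-scalar Lax solution.*

*Proof.* The converse follows by substitution, since $p=e^{-iEt}\Phi$ is proportional to $q$. We prove the direct statement in four steps.

*Step 1: $K$ is indefinite.* Suppose $\pm K\ge0$, and let $Z=(\pm K)^{1/2}q$. Then $(Z^\#)^TZ=0$. If $Z(\cdot,t)$ had a lowest Taylor term $Z_nx^n\ne0$, this product would have the lowest term $(-1)^n|Z_n|^2x^{2n}\neq0$. Hence $Z\equiv0$. So $q$ lies in $\ker K$, which has dimension at most one, and $q$ is scalar. This contradiction gives $\det K<0$, and from now on $p_1q_2=p_2q_1$.

*Step 2: a common phase.* Let $W=\det(q,q_x)$. The ratio $w=q_2/q_1$ satisfies

$$iw_t+w_{xx}+2(q_{1,x}/q_1)w_x=0 .$$

If $W\equiv0$, then $w_x=0$, so $w$ is constant and $q$ is scalar. Hence $W\not\equiv0$.

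Put $f=p_1q_{2,x}-p_2q_{1,x}$. For $A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the density in Eq. (4) vanishes and the flux equals $2f$. So $f=f(t)$. Since $fq_j=p_jW$, we have $f\not\equiv0$. Let $I$ be a maximal open interval on which $f\ne0$.

On $\mathbb R\times I$ the vector $p$ never vanishes, and so neither does $q=p^\#$. Hence $p=e^{-2i\theta}q$ for a complex-valued real-analytic function $\theta$. Applying $\#$ gives $\theta^\#-\theta\in\pi\mathbb Z$. This difference is imaginary at $x=0$, so $\theta^\#=\theta$. The vector $\Phi=e^{-i\theta}q$ therefore satisfies

$$\Phi^\#=\Phi,\qquad p=e^{-i\theta}\Phi,\qquad V=\Phi^TS\Phi,\qquad \det(\Phi,\Phi_x)=e^{-2i\theta}W=f .$$

At $x=0$, $\Phi$ is real and $\Phi_x$ is imaginary, so $f$ is imaginary. Writing Eqs. (2) and (3) in terms of $\Phi$, and taking their difference and sum, we obtain

$$\Phi_t+2\theta_x\Phi_x+\theta_{xx}\Phi=0, \tag{7}$$

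$$\Phi_{xx}+(V-\theta_t-\theta_x^2)\Phi=0. \tag{8}$$

*Step 3: self-similarity.* We differentiate $f=\det(\Phi,\Phi_x)$ in $t$, using (7) and the fact that $\Phi_{xx}$ is parallel to $\Phi$. The result is $f'=-4\theta_{xx}f$. With $L=|f|^{-1/2}$ this gives

$$\theta=\frac{L'}{4L}x^2+i\theta_1(t)x+\theta_0(t),$$

where $\theta_0,\theta_1$ are real because $\theta^\#=\theta$. Now $|W|=|f|e^{-2\theta_1x}$ is bounded in $x$, so $\theta_1=0$. In particular $|\Phi|=|q|$ is bounded in $x$.

Eq. (7) gives $\Phi=L^{-1/2}\Psi(\xi)$ with $\xi=x/L$. Eq. (8) becomes

$$\Psi''+\Big[L\,\Psi^TS\Psi-\tfrac14L^3L''\xi^2-L^2\theta_0'\Big]\Psi=0. \tag{9}$$

Since $\Psi\ne0$, the bracket does not depend on $t$.

*Step 4: $L$ is constant.* Suppose not. Comparing the bracket at two times with different values of $L$ shows that $\Psi^TS\Psi$ is a polynomial in $\xi$. It is bounded and $\#$-invariant, so it is a real constant. The bracket is then $C_0-C\xi^2$, with real constants $C_0$ and $C=L^3L''/4$.

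If $C>0$, the linear equation $\psi''=(C\xi^2-C_0)\psi$ has an unbounded solution. This is impossible, because $\Psi_1,\Psi_2$ are a bounded basis of its solutions. Hence $L''\le0$.

At a finite endpoint of $I$ we would have $f\to0$ and $L\to\infty$, which concavity forbids. So $I=\mathbb R$. A positive concave function on $\mathbb R$ is constant, a contradiction.

Thus $L$ and $f$ are constant, and $I=\mathbb R$. By (9), $\theta_0'$ is a constant $E$, and (8) becomes (6). ∎

### 4.2. Counter-propagating waves, solitons and elliptic waves

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with real invariants $g_2,g_3$, degenerate cases included. Put $R(P)=4P^3-g_2P-g_3$. When $R$ has simple roots, let $2\omega$ be the least positive period and $\eta=\zeta(\omega)$. We call $\wp$ *rhombic* if $R$ has two non-real roots, and then denote its real root by $e_0$. We call $x_0$ *admissible* if $\wp(x_0)\in\mathbb R$, $\wp'(x_0)\in i\mathbb R$, and $\wp$ has no pole on $x_0+\mathbb R$. Every small nonzero imaginary $x_0$ is admissible.

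**Theorem 3.** *The bounded solutions of (6) are the following.*

*(a) Counter-propagating waves,*

$$\Phi=Ae^{ikx}+Be^{-ikx},\qquad E=2A^TSB-k^2,$$

*where $k>0$, and $A,B\in\mathbb R^2$ are independent with $A^TSA=B^TSB=0$. These exist exactly when $\det S<0$ or $S=0$.*

*(b) The $\#$-invariant bases $\Phi_1,\Phi_2$ of the Lamé equation*

$$\psi''=(2\wp(z)+h)\psi,\qquad z=x+x_0, \tag{10}$$

*for which $\Phi^TS\Phi=2(h-\wp(z))$. Here $E=3h$ and $x_0$ is admissible. A bounded basis of this kind exists exactly in the following cases:*

- *(b1) $\det S<0$ and $R(h)<0$;*
- *(b2) $S$ is positive definite, $\wp$ is rhombic, and $h=\wp(s)$ with $0<s<\omega$ and $\eta s=\omega\zeta(s)$;*
- *(b3) $S$ is positive semidefinite of rank one, $\wp$ is rhombic, $h=e_0$ and $\eta+\omega e_0=0$.*

*All three cases occur. Consequently, a non-Hermitian model has a regular non-scalar Lax solution if and only if $\det K<0$ and $S$ is zero or has a positive eigenvalue.*

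*Proof.* Put $V=\Phi^TS\Phi$ and $U=V-E$, so that $\Phi''=-U\Phi$. If $V$ is constant, it is real, and a bounded basis requires $U=k^2>0$. The condition $\Phi^\#=\Phi$ makes $A,B$ real, and $V$ is constant exactly when they are null vectors of $S$. This gives (a).

*Reduction to (10).* Let $V$ be non-constant. The three products $\Phi_i\Phi_j$ form a basis of solutions of

$$Y'''+4UY'+2U'Y=0. \tag{11}$$

For $Y=V$ and $P=h-V/2$, this reads $P'''=12PP'$. Hence $P=\wp(x+x_0)$. At $x=0$, $P$ and $P''$ are real and $P'$ is imaginary. So the invariants are real, $x_0$ is admissible, and (6) becomes (10).

The Gram determinant of $\Phi,\Phi'$ with respect to $S$ is

$$V\big(\tfrac12V''+UV\big)-\tfrac14V'^2=f^2\det S .$$

By $P'^2=R(P)$ and $2P''=R'(P)$, the left side equals $-R(h)$. Since $f$ is imaginary,

$$R(h)=|f|^2\det S. \tag{12}$$

Conversely, take real $g_2,g_3,h$ and an admissible $x_0$. Then $\wp(x+x_0)$ is $\#$-invariant, and so is any basis $\Phi$ of (10) with $\Phi(0)$ real and $\Phi'(0)$ imaginary. The function $V=2(h-\wp)$ solves (11) with $U=-2\wp-h$. Hence $V=\Phi^TS_0\Phi$ for a unique symmetric matrix $S_0$, which is real by $\#$-invariance. By (12), $\det S_0$ has the sign of $R(h)$. A real change of basis turns $S_0$ into $S$ exactly when their signatures agree.

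It remains to decide when all solutions of (10) are bounded, and to find the signature of $S_0$ in those cases.

*Multiple roots.* Here $\wp=\kappa^2/3+\kappa^2/\sinh^2\kappa z$ with $\kappa^2$ real, and $\kappa=0$ means $\wp=z^{-2}$. With $\lambda^2=h+2\kappa^2/3$ we have $R(h)=4\lambda^2(\lambda^2-\kappa^2)^2$. For $R(h)\ne0$ a basis is

$$(\lambda\mp\kappa\coth\kappa z)\,e^{\pm\lambda z}.$$

It is bounded exactly when $\lambda$ is imaginary, that is, when $R(h)<0$. For $R(h)=0$ there is always an unbounded solution:

- $\kappa z\coth\kappa z-1$ if $\lambda=0\neq\kappa$;
- $(\sinh2\kappa z-2\kappa z)/\sinh\kappa z$ if $\lambda^2=\kappa^2\neq0$;
- $z^2$ if $\lambda=\kappa=0$.

*Simple roots.* Write $h=\wp(s)$ and $G(s)=\eta s-\omega\zeta(s)$, so that $G'=\eta+\omega\wp$. If $R(h)\ne0$, Hermite's solutions [13]

$$\psi_\pm=\frac{\sigma(z\pm s)}{\sigma(z)}\,e^{\mp\zeta(s)z}$$

form a basis. They are multiplied by $e^{\pm2G(s)}$ under $z\to z+2\omega$. If $R(h)=0$, then $s$ is a half-period, and a basis is

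$$\sqrt{\wp(z)-h},\qquad \sqrt{\wp(z)-h}\;\big(\zeta(z+s)+hz\big).$$

The last factor increases by $2G'(s)$ over a period. So all solutions are bounded exactly when

$$\operatorname{Re}G(s)=0\ \text{ if }R(h)\ne0,\qquad G'(s)=0\ \text{ if }R(h)=0. \tag{13}$$

Suppose first that the three roots are real, and let $\omega'$ be the imaginary half-period. The function $\wp$ takes every real value on the boundary of the rectangle with vertices $0,\omega,\omega+\omega',\omega'$. We have $R(\wp)<0$ on the open vertical sides and $R(\wp)>0$ on the open horizontal sides.

On the vertical sides $\operatorname{Re}G=0$, since $G$ is imaginary on $i\mathbb R$, $G(\omega)=0$, and $G'$ is real on the boundary. On the top side $\wp$ increases, so $\operatorname{Re}G$ is strictly convex with zeros at both ends. It is therefore negative between them, and $G'(\omega')<0<G'(\omega+\omega')$. On the bottom side $\wp$ is larger still, so $G'>0$ on $(0,\omega]$ and $G<0$ on $(0,\omega)$. Thus (13) holds exactly when $R(h)<0$.

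Now let $\wp$ be rhombic. If $R(h)<0$, that is $h<e_0$, we may take $s$ imaginary, and (13) holds. If $h\ge e_0$, we may take $0<s\le\omega$. On this interval $G$ is real and strictly concave, with $G(0+)=-\infty$ and $G(\omega)=0$. So (13) gives the conditions on $h$ in (b2) and (b3). Moreover, $G$ has a zero in $(0,\omega)$ exactly when $\eta+\omega e_0<0$.

In these two cases $\det S_0>0$ and $\det S_0=0$, respectively. Admissibility gives $\wp(x_0)\le e_0$. Equality would force $x_0\equiv\omega$ modulo periods and put a pole on $x_0+\mathbb R$. Hence $V(0)>0$, and $S_0$ has the signature stated in (b2) or (b3).

*Existence.* Case (b1) occurs for all sufficiently negative $h$. For the other cases, take $0<m<1$ and

$$\wp(z)=e_0+\operatorname{ns}^2(z|m)-(1-m)\operatorname{nd}^2(z|m),\qquad e_0=\tfrac{2-4m}{3}.$$

This function is rhombic with $\omega=\mathbf K(m)$, where $\mathbf K,\mathbf E$ denote the complete elliptic integrals. Averaging over a period gives $-\eta/\omega=e_0+1-2\mathbf E/\mathbf K$, so

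$$\eta+\omega e_0=2\mathbf E(m)-\mathbf K(m).$$

The right side tends to $\pi/2$ as $m\to0$ and to $-\infty$ as $m\to1$. Hence (b2) and (b3) both occur. ∎

### 4.3. An explicit soliton and the soliton-breather conversion

Let the coefficients be real with $(b+d)^2>4ac$. Choose real null vectors $A,B$ of the matrix (5) with $A^TSB=-1$. For $k,\kappa>0$ and $|\kappa y_0|<\pi/2$, put $\Theta=\tanh\kappa(x+iy_0)$. Case (b1) contains the solution

$$q=e^{-i(3k^2+2\kappa^2)t}\Big[A\,(k+i\kappa\Theta)\,e^{ikx}+B\,(k-i\kappa\Theta)\,e^{-ikx}\Big], \tag{14}$$

with $V=-2(k^2+\kappa^2\Theta^2)$. This is a dark-type soliton on two counter-propagating waves, a background not used in [6,8]. It solves the model for every value of $b-d$. For $ac>0$, the condition $(b+d)^2>4ac$ is a threshold on the strength of FWM.

On scalar solutions, FWM acts only through $\phi=\alpha^\dagger M\alpha$. It can change their character by changing the sign of $\phi$ in Eq. (1).

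For the values $a=c=-4$, $b=-d=\pm5$ used in [8], we have $S=-4\cdot\mathrm{Id}$. By Theorem 3 all regular Lax solutions are then scalar. Their polarization $\alpha$ can be taken real, and $\phi=-4|\alpha|^2$ for both signs. The two choices of sign therefore have the same regular Lax solutions. In particular, exchanging these signs cannot produce the conversion of a soliton pair into a breather reported in [8].

## 5. Families of soliton lattices with arbitrary FWM

We now let $M$ be any complex matrix and construct solutions without using the Lax pair. The key fact is that $\#$ maps $e^{i(kx-\nu t)}$ to $e^{i(kx+\nu t)}$. The nonlinearity therefore preserves positivity of wave numbers.

### 5.1. Linear modes on the constant wave

Let either $\alpha=0$, or $\phi=\alpha^\dagger M\alpha$ be real and nonzero. With $q=e^{i\phi t}(\alpha+w)$, Eq. (2) becomes

$$\mathcal Lw+N(w)=0, \tag{15}$$

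where

$$\mathcal Lw=iw_t+w_{xx}+\ell\,\alpha,\qquad N(w)=\ell\,w+\big((w^\#)^TMw\big)(\alpha+w),$$

and $\ell=\alpha^\dagger Mw+(w^\#)^TM\alpha$.

If $\alpha\ne0$, choose $\beta\ne0$ with $\alpha^\dagger H\beta=0$. Then $\alpha,\beta$ is a basis. Put $\mu=\alpha^\dagger M\beta$, so that $\beta^\dagger M\alpha=-\bar\mu$. For $w=u\alpha+v\beta$, the equation $\mathcal Lw=F_1\alpha+F_2\beta$ reads

$$iv_t+v_{xx}=F_2,\qquad iu_t+u_{xx}+\phi(u+u^\#)=F:=F_1-\mu v+\bar\mu v^\#. \tag{16}$$

Fix $\kappa>0$ with $\kappa^2>2\phi$. For $n\ge1$ put

$$k_n=n\kappa,\qquad \Omega_n=k_n\sqrt{k_n^2-2\phi},\qquad \Lambda_n=\{\pm k_n^2,\pm\Omega_n\},\qquad X_n=e^{i(k_nx-k_n^2t)}.$$

For $\alpha\neq0$ and $v_n\in\mathbb C$, Eq. (16) shows that

$$w_0=\sum_{n\ge1}\Big[v_nX_n\,\beta+\Big(\big(k_n^{-2}-\phi^{-1}\big)\mu v_nX_n-k_n^{-2}\bar\mu\bar v_nX_n^\#\Big)\alpha\Big] \tag{17}$$

solves $\mathcal Lw_0=0$. For $\alpha=0$ we take instead $w_0=\sum v_nX_n$ with $v_n\in\mathbb C^2$.

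Let $\Gamma_1=\{(n,\nu):\nu\in\Lambda_n\}$. Let $\Gamma_2$ be the set of sums of two or more elements of $\Gamma_1$, and let $\Gamma=\Gamma_1\cup\Gamma_2$. We call $\kappa$ *nonresonant* if $\Gamma_1\cap\Gamma_2=\emptyset$.

**Lemma.** *If $\phi\ge0$, every $\kappa$ with $\kappa^2>2\phi$ is nonresonant. If $\phi<0$, the resonant values lie in $(0,\sqrt{-\phi}\,]$ and have no positive accumulation point. For nonresonant $\kappa$,*

$$\delta:=\inf_{(n,\nu)\in\Gamma_2}\operatorname{dist}(\nu,\Lambda_n)>0 .$$

*Proof.* Let $(n,\nu)$ be a sum of $l\ge2$ elements $(n_j,\nu_j)$ of $\Gamma_1$. Then

$$n^2-\sum_j n_j^2=\sum_j n_j(n-n_j)\ge l(n-1).$$

If $\phi\ge0$, then $k_n^2-2\phi\le\Omega_n\le k_n^2$. Hence $\Omega_n-|\nu|\ge2\kappa^2-2\phi>0$.

If $\phi<0$, then $k_n^2<\Omega_n\le k_n^2+|\phi|$. Hence

$$k_n^2-|\nu|\ge l\big(\kappa^2(n-1)-|\phi|\big).$$

This gives a uniform gap for large $n$, and each $n$ admits only finitely many $\nu$. So $\delta>0$ for nonresonant $\kappa$. For $\kappa\ge\kappa_0>0$, only finitely many resonance conditions can hold. Each is the vanishing of an analytic function of $\kappa>0$ that has no zero for $\kappa^2>|\phi|$. So only finitely many $\kappa\ge\kappa_0$ are resonant. ∎

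### 5.2. Soliton lattices

Fix $\varsigma>0$. Let $\mathcal X$ be the Banach space of series

$$w=\sum_{(n,\nu)\in\Gamma}w_{n,\nu}\,e^{i(k_nx-\nu t)},\qquad \|w\|=\sum e^{\varsigma n}|w_{n,\nu}|<\infty .$$

Since $|\nu|\le Cn^2$ on $\Gamma$, these series are smooth with bounded derivatives. They are periodic in $x$ and almost periodic in $t$.

**Theorem 4.** *Let $M$ be arbitrary, let $\alpha$ be as in Section 5.1, and let $\kappa$ be nonresonant. There is $\varepsilon>0$ with the following properties.*

*(i) If $c_n\in\mathbb C^2$ and $\sum e^{\varsigma n}|c_n|<\varepsilon$, then Eq. (2) has a global solution $q=e^{i\phi t}(\alpha+w)$, $w\in\mathcal X$, with $q(x,0)=\alpha+\sum_{n\ge1}c_ne^{ik_nx}$.*

*(ii) If $\sum e^{\varsigma n}|v_n|<\varepsilon$, then there is a solution of this form for which the $\Gamma_1$ part of $w$ is $w_0$, and $w$ has period $2\pi/\kappa$ in $x$ and period $2\pi/\kappa^2$ in $t$. It is regular if only finitely many $v_n$ are nonzero.*

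*Proof.* The norm is submultiplicative, $\#$ is an isometry, and $\Gamma+\Gamma\subset\Gamma_2$. So $N$ maps $\mathcal X$ into the subspace $\mathcal X_2$ of series supported on $\Gamma_2$. On the unit ball,

$$\|N(w)-N(\tilde w)\|\le C\big(\|w\|+\|\tilde w\|\big)\|w-\tilde w\|. \tag{18}$$

On $\mathcal X_2$, Eq. (16) is solved by

$$v_{n,\nu}=\frac{(F_2)_{n,\nu}}{\nu-k_n^2},\qquad u_{n,\nu}=\frac{(\phi-k_n^2-\nu)F_{n,\nu}-\phi\,(F^\#)_{n,\nu}}{\Omega_n^2-\nu^2}.$$

For $\alpha=0$, the first formula applies to both components. We have

$$|\nu-k_n^2|\ge\delta,\qquad |\Omega_n^2-\nu^2|\ge\delta(\Omega_n+|\nu|),\qquad k_n^2+2|\phi|\le C\Omega_n .$$

So $\mathcal L$ has a bounded real-linear inverse on $\mathcal X_2$.

To prove (ii), note that $\|w_0\|\le C\varepsilon$ by (17). By (18), the map

$$w\mapsto w_0-\mathcal L^{-1}N(w)$$

is a contraction of a small ball. Its fixed point solves (15) and has $\Gamma_1$ part $w_0$. The map preserves the condition that all frequencies $\nu$ lie in $\kappa^2\mathbb Z$, which gives the periodicity. If $v_n=0$ for $n>n_0$, it also preserves the condition $|\nu|\le n_0\kappa^2n$. The series then converges in a complex neighbourhood of $\mathbb R^2$, so $q$ is regular.

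To prove (i), we first solve $\mathcal Lw=0$ with prescribed initial values. For $\alpha=0$, $w_0$ does this. For $\alpha\ne0$, (17) matches the $\beta$ component. To match the $\alpha$ component we add the solutions

$$v=0,\qquad u=\big(z_ne^{-i\Omega_nt}+\rho_n\bar z_ne^{i\Omega_nt}\big)e^{ik_nx},\qquad \rho_n=\frac{\phi}{\Omega_n+k_n^2-\phi}.$$

Since $\sup_n|\rho_n|<1$, the maps $z\mapsto z+\rho_n\bar z$ have uniformly bounded inverses. We obtain a bounded real-linear solution operator $\mathcal E$ from initial data to $\mathcal X$. With $w_{\rm in}=\sum c_ne^{ik_nx}$, the map

$$w\mapsto\mathcal E\big(w_{\rm in}+\mathcal L^{-1}N(w)|_{t=0}\big)-\mathcal L^{-1}N(w)$$

is again a contraction of a small ball. Its fixed point solves (15) with initial value $w_{\rm in}$. ∎

For $\phi>0$ the condition $\kappa^2>2\phi$ in (i) is sharp. Indeed, the first spatial harmonic of a series with positive wave numbers solves the linear equation exactly. That equation has unbounded solutions when $\kappa^2\le2\phi$.

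The lattices in (ii) are neither scalar nor stationary if $\alpha\ne0$ and some $v_n\ne0$, or if $\alpha=0$ and $v_1,v_2$ are independent. This is read off from their $\Gamma_1$ part. The choice $\alpha=0$ is available for every $M$, so Theorem 2 gives the following.

**Corollary.** *For every $M$, Eq. (2) has regular solutions that are neither scalar nor stationary. It has a regular Lax solution of this kind if and only if $a,c$ are real and $d=b^*$.*

For non-Hermitian $M$, Theorem 1 shows that these regular lattices cannot be written as quotients of entire functions of finite order with simple poles in $x$.

### 5.3. A chirped algebraic soliton

Every non-Hermitian model also has a localized closed-form solution outside the Lax class. Choose $\alpha$ with $\alpha^\dagger M\alpha\notin\mathbb R$. The argument of $(1+i\gamma)(2+i\gamma)$ covers $(-\pi,\pi)$ as $\gamma$ runs over $\mathbb R$. After rescaling $\alpha$, we may therefore assume $\alpha^\dagger M\alpha=(1+i\gamma)(2+i\gamma)$ with $\gamma\ne0$. For $y_0>0$ put

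$$q=\alpha\,(y_0-ix)^{-1-i\gamma}.$$

Then $V=(1+i\gamma)(2+i\gamma)(y_0-ix)^{-2}$ and $q_{xx}=-Vq$. So $q$ is a regular, square-integrable solution with $V\ne V^\#$. Its complex singularity is a branch point, which is why Theorem 1 does not apply.

## 6. Conclusion

For non-Hermitian FWM we have classified all regular solutions of the coupled nonlocal NLSE that are compatible with the Lax pair. They are scalar solutions, governed by Eq. (1), together with the stationary waves of Theorem 3. Darboux transformations of this pair therefore yield regular two-component breathers and collisions only for Hermitian coupling. Soliton lattices need no such condition: they exist in infinite-dimensional families for all coefficients.

The classification does not cover non-Lax solutions, such as those of Section 5, or possible ones with poles of higher order. The lattices are constructed for small amplitudes, and we have not studied their stability.
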